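\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,xcolor}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Gbox}[1]{\par\medskip\noindent\colorbox{black!12}{\begin{minipage}{0.98\textwidth}#1\end{minipage}}\par\medskip}
\newcommand{\tor}{\mathcal{T}^3}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\vv}{{\bf v}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
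\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tv}{\tilde{\bf v}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\tQ}{\tilde{\mathbb{Q}}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\title{Almost conservative weak solutions and weak--strong uniqueness\\ for a hyperbolic system of liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid Qian--Sheng system, which couples the incompressible Euler equations with a wave equation for the $Q$-tensor. Feireisl, Rocca, Schimperna and Zarnescu solved it globally in time up to two defect measures. We remove these measures and keep weak--strong uniqueness. For every finite energy datum, and for potentials of up to exponential growth, we construct a global solution such that:

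(i) the equations hold in the sense of distributions, with no defect term;

(ii) the energy equals its initial value at almost every time outside a single, arbitrarily short interval, on which the excess is at most any prescribed positive continuous function;

(iii) a relative energy estimate holds with respect to all strong solutions, so that the solution agrees with the strong one having the same datum throughout the lifespan of the latter.

We leave open whether the interval in (ii) can always be taken empty.
\end{abstract}

\section{Introduction}

This article concerns the inviscid form of the Qian--Sheng equations \cite{QS} for nematic liquid crystals, put forward by Gay-Balmaz and Tronci \cite{GT}. The viscous equations were analysed by De Anna and Zarnescu \cite{DZ}, the inviscid ones by Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ}. The unknowns are the velocity $\vv$, the order parameter $\QQ$, which takes values in the space $\cS=R^{3\times3}_{0,{\rm sym}}$ of symmetric traceless matrices, and its material derivative $\PP$. On the torus $\tor=(R/2\pi Z)^3$ they satisfy
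\begin{align}
&\Div\vv=0,\label{i1}\\
&\partial_t\vv+\Div(\vv\otimes\vv+\nabla\QQ\odot\nabla\QQ)+\nabla\Pi=0,\label{i2}\\
&\partial_t\QQ+\vv\cdot\nabla\QQ=\PP,\label{i3}\\
&\partial_t\PP+\Div(\vv\otimes\PP)-\Delta\QQ+\partial\cF(\QQ)=0.\label{i4}
\end{align}
Here $\partial\cF$ is the gradient in $\cS$ of the bulk potential, so no multiplier is needed for the trace constraint. Smooth solutions $U=[\vv,\PP,\QQ]$ conserve the energy
\[
E[U]=\int_{\tor}\Big[\frac12|\vv|^2+\frac12|\PP|^2+\frac12|\nabla\QQ|^2+\cF(\QQ)\Big]\,{\rm d}x .
\]

The main result of \cite{FRSZ} is the global existence of \emph{dissipative solutions} for all finite energy data, together with weak--strong uniqueness. Such solutions satisfy \eqref{i2} and \eqref{i4} only up to the divergences of two unknown measures $\mathbb R^1$, $\mathbb R^2$, which are bounded by the energy defect $\mathcal D=E[U(0)]-E[U]$. We know of no published result that dispenses with these measures for general data.

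For the Euler equations alone, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} gives weak solutions. Wiedemann \cite{W} obtained them for all data, with an initial jump of the energy. Solutions obeying the energy inequality were found by Sz\'ekelyhidi and Wiedemann \cite{SW} for a dense set of data, by Cheskidov, Zeng and Zhang \cite{CZZ} for classes of rough data, and by Demmel and Wiedemann \cite{DW} for all data; see also Armegioiu \cite{A}. The proof in \cite{DW} takes convex combinations and mollifications of dissipative solutions. Neither operation is available here. Both destroy the nonlinear equation \eqref{i3}, and this equation admits no defect, because the energy makes $\QQ$ compact in $L^2$.

\bigskip
Our aim is to solve \eqref{i1}--\eqref{i4} exactly while keeping control of the energy. To each finite energy datum $U_0$ we associate a time $T_*\in[0,\infty]$. For every $\varepsilon>0$ and every positive continuous function $\omega$ we then construct a global solution with the following properties.
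\begin{itemize}
\item It is a weak solution, that is, $\mathbb R^1=\mathbb R^2=0$.
\item $E[U(t)]=E[U_0]$ for a.a.\ $t\notin(T_*,T_*+\varepsilon)$, and $0\le E[U(t)]-E[U_0]\le\omega(t-T_*)$ for a.a.\ $t$ in this interval.
\item Its distance to any strong solution is controlled by the distance between the data.
\end{itemize}
We do not prove that the energy inequality can be had at all times for all data; see Remark \ref{open}.

The strategy has three parts. First, we build smooth approximate solutions which satisfy \eqref{i3} exactly, and whose errors in \eqref{i2}, \eqref{i4} are as small as we wish at each positive time. For this we combine a viscosity that dissipates the maximum of the strain with a half Laplacian in \eqref{i3}. The div-curl estimate of \cite{CLMS} lets us move the latter into \eqref{i4}. The regularization is switched off as $t\to0$, an idea used for the Euler equations in \cite{CZZ,DW}. Second, we cancel the errors by convex integration with thin plane waves that travel fast. Concentration was brought into such schemes in \cite{BV,MS}, and large phase speeds appear in \cite{BV,MSa}. Here the speed allows $\PP$ to oscillate while $\nabla\QQ$ hardly changes. Third, we follow a conservative solution as far as it goes. If it cannot be continued, we show that an arbitrarily small excess of energy suffices to reach a state of energy below $E[U_0]$, and we restart from there. Restarting at a time of energy loss is also a key step in \cite{DW}.

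\bigskip
The results are arranged as follows.
\begin{itemize}
\item Section \ref{A} contains the construction of approximate solutions, see Theorem \ref{TA}.
\item In Section \ref{W} we obtain weak solutions with any continuous energy profile above $E[U_0]$, see Theorem \ref{TW}.
\item Section \ref{L} leads to the main result, Theorem \ref{TM}. We also obtain dissipative solutions whose defects are confined to an arbitrarily short time interval, see Corollary \ref{CD}.
\end{itemize}

{\bf Notations and conventions:} The measure on $\tor$ is normalized to have mass one. Integrals without a domain are over $\tor$, and $\|\cdot\|_p$ is the $L^p(\tor)$ norm. Tensors carry the Euclidean norm. We write $(\nabla A\odot\nabla B)_{ij}=\partial_iA:\partial_jB$, and $\DD\vv$ is the symmetric gradient. A flux in \eqref{i4} is a triple $\sS=(\sS_i)\in\cS^3$, with $\Div\sS=\sum_i\partial_i\sS_i$ and $(\vv\otimes\PP)_i=v_i\PP$. The projection onto solenoidal fields is ${\bf H}$. We set $\cL=(-\Delta)^{1/2}$ and $\mathcal R=-\nabla\cL^{-1}$, so that $\Div\mathcal R=\cL$. The operators $\cL^{-1}$ and $\Delta^{-1}$ annihilate constants. Finally, $H$ is the Hilbert space of triples $U=[\vv,\PP,\QQ]$ with $\Div\vv=0$ and
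\[
\|U\|^2=\|\vv\|_2^2+\|\PP\|_2^2+\|\QQ\|_2^2+\|\nabla\QQ\|_2^2<\infty .
\]

\section{The existence of smooth approximate solutions}\label{A}

We use three known facts.
\begin{enumerate}
\item For $s>0$, the operator $e^{-s\cL}$ is convolution with a smooth probability density. It tends strongly to the identity on $L^1$ as $s\to0$. For smooth periodic $f$,
\begin{equation}\label{kernel}
\cL f(x)=c\ {\rm p.v.}\!\int_{R^3}\frac{f(x)-f(x+y)}{|y|^4}\,{\rm d}y,\qquad c>0 .
\end{equation}
\item If $\Div\vv=0$, then
\begin{equation}\label{clms}
\|\mathcal R(\vv\cdot\nabla f)\|_1\le c\,\|\vv\|_2\|f\|_{W^{1,2}} .
\end{equation}
Indeed, on $R^3$ the Hardy space norm of $\vv\cdot\nabla f$ is at most $c\|\vv\|_2\|\nabla f\|_2$ by \cite{CLMS}, and the Riesz transforms map the Hardy space into $L^1$. To pass to $\tor$, split $f$ by a partition of unity, cut off a local vector potential of $\vv$, and periodize.
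\item On bounded subsets of $W^{3/2,2}(\tor)$, the integral $\int e^{c|f|}$ is bounded for each $c>0$. This follows from $\|f\|_p\le C\sqrt p\,\|f\|_{W^{3/2,2}}$, $p\ge2$, a consequence of the Hausdorff--Young inequality.
\end{enumerate}

Throughout the paper, $\cF\in C^2(\cS)$ satisfies two hypotheses.
\begin{itemize}
\item[{\bf(H1)}] For some $\Lambda\ge0$, the function $\cG(\QQ)=\cF(\QQ)+\Lambda|\QQ|^2$ is convex and non-negative.
\item[{\bf(H2)}] $|\partial\cF(\QQ)|\le C\big(1+|\QQ|^6+\cG(\QQ)\big)$.
\end{itemize}

\begin{Remark}
In \cite{FRSZ} it is assumed in addition that $\cF$ is isotropic, that $\cG$ is strictly convex, and that
\begin{equation}\label{old}
|\partial\cF(\QQ)|\le C(1+|\QQ|^q)\quad\text{for some }q<5 .
\end{equation}
Hypothesis (H2) also admits polynomials of any degree with positive definite leading part, and potentials such as $\cosh|\QQ|$. By Gronwall's lemma along rays it implies $\cG(\QQ)\le Ce^{C|\QQ|}$. Singular potentials are not covered.
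\end{Remark}

\begin{Definition}
A \emph{weak solution} on $[0,T]$ is a function $U\in C_{\rm weak}([0,T];H)$, with $E[U(t)]$ bounded, which satisfies \eqref{i1}--\eqref{i4} in the sense of distributions. It is \emph{conservative} if $E[U(t)]=E[U(0)]$ for a.a.\ $t$. A solution on $[0,\infty)$ is a solution on every $[0,T]$.
\end{Definition}

By (H2), all nonlinear terms lie in $L^\infty(0,T;L^1)$. Weak solutions can therefore be concatenated.

\begin{Definition}
An \emph{approximate solution} on $(0,T]$ with datum $U_0$ consists of a triple $V=[\vv,\PP,\QQ]$ and errors $\sR=\sR^t$, $\sS$, with
\[
\vv\in C^1((0,T];C^\infty),\qquad \QQ\in C^2((0,T];C^\infty),\qquad \sR,\sS\in C((0,T];L^1),
\]
which satisfy \eqref{i1}, \eqref{i3} and, for some $\Pi$,
\begin{equation}\label{app}
\begin{split}
&\partial_t\vv+\Div(\vv\otimes\vv+\nabla\QQ\odot\nabla\QQ+\sR)+\nabla\Pi=0,\\
&\partial_t\PP+\Div(\vv\otimes\PP+\sS)-\Delta\QQ+\partial\cF(\QQ)=0 .
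\end{split}
\end{equation}
The size of the errors is $\varrho(t)=\int(|\sR|^2+|\sS|^2)^{1/2}$. We require $\|V\|$, $E[V]$ and $\varrho$ to be bounded, and $V(t)\rightharpoonup U_0$ in $H$ as $t\to0$.
\end{Definition}

We record a chain rule. Let $\vv\in L^\infty(0,T;L^2)$ be solenoidal, let $q\in L^\infty(0,T;W^{1,2})$, and suppose that $\partial_tq+\vv\cdot\nabla q=f\in L^\infty(0,T;L^2)$. Then $q$ is of class $W^{1,1}$ in space-time, and so
\begin{equation}\label{chain}
\ddt\int\Psi(q)=\int\partial\Psi(q):f
\end{equation}
for $\Psi\in C^1$ with bounded gradient. By truncation, the same holds for $\Psi(q)=|q|^2$. Note also that
\begin{equation}\label{coer}
\frac12\|U\|^2+\int\cG(\QQ)=E[U]+\Big(\Lambda+\frac12\Big)\|\QQ\|_2^2 .
\end{equation}

\begin{Lemma}\label{Lc}
{\rm(a)} If $U_n\rightharpoonup U$ in $H$, then $E[U]\le\liminf E[U_n]$. If moreover $\limsup E[U_n]\le E[U]<\infty$, then $U_n\to U$ in $H$ and $\partial\cF(\QQ_n)\to\partial\cF(\QQ)$ in $L^1$.

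{\rm(b)} For a weak or approximate solution, $\|U\|$, $\int\cG(\QQ)$ and $\|\partial_tU\|_{W^{-3,2}}$ are bounded in terms of $T$ and of upper bounds for $\|\QQ(0)\|_2$, $E[U]$ and $\varrho$.

{\rm(c)} Let $U_n$ be weak or approximate solutions with datum $U_0$, such that $\varrho_n\to0$ and $E[U_n]\le E[U_0]+o(1)$ uniformly in time. Then a subsequence converges in $C_{\rm weak}([0,T];H)$ to some $W$ with $E[W]\le E[U_0]$. If equality holds a.e.\ in $(0,\tau)$, then $W$ is a conservative solution on $[0,\tau]$.
\end{Lemma}

\begin{proof}
(a) We have $\QQ_n\to\QQ$ in $L^2$, and both terms on the left of \eqref{coer} are lower semicontinuous. Under the second assumption both converge. Then $\QQ_n\to\QQ$ in $L^6$, and $\cG(\QQ_n)\to\cG(\QQ)$ in $L^1$ by Scheff\'e's lemma. Now use (H2) and Vitali's theorem.

(b) Combine \eqref{coer} with $\ddt\|\QQ\|_2^2=2\int\QQ:\PP$ and Gronwall's lemma. The equations then bound $\partial_tU$.

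(c) The convergence follows from (b). If equality holds a.e., then (a) and dominated convergence in time allow us to pass to the limit in all nonlinear terms.
\end{proof}

This section establishes the following result.

\Gbox{\begin{Theorem}\label{TA}
Let $U_0\in H$ have finite energy, let $T>0$, and let $\omega\in C(0,T]$ be positive. There is an approximate solution on $(0,T]$ with datum $U_0$ such that
\begin{equation}\label{TA1}
E[V(t)]+8\varrho(t)<E[U_0]+\omega(t)\qquad\text{for all }t\in(0,T].
\end{equation}
If $U_0$ admits no conservative solution on $[0,T]$, we may require in addition that $E[V(t_1)]<E[U_0]$ for some $t_1\in(0,T]$.
\end{Theorem}}

\subsection{The regularized system}

For a continuous tensor field $M$ put
\[
\cA(M)=\frac{\zeta M}{(1+m)\int\zeta},\qquad m=\|M\|_\infty,\quad\zeta=(|M|+1-m)_+ .
\]
Since $\zeta$ is continuous with maximum $1$, the map $\cA$ is well defined and locally Lipschitz on $C(\tor)$. As $|M|\ge m-1$ on the support of $\zeta$,
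\begin{equation}\label{Aprop}
\|\cA(M)\|_1\le1,\qquad\int\cA(M):M\ge\frac{(m-1)_+^2}{1+m}\ge\|M\|_\infty-3 .
\end{equation}

Let $\nu,\ell\in C^1(0,T]$ be positive and non-decreasing, with $\nu(0+)=\ell(0+)=0$ and $\nu\le1$. Set $J(t)=e^{-\ell(t)\cL}$. We look for $[\vu,\ZZ,\QQ]$, with datum $U_0$, solving
\begin{equation}\label{reg}
\begin{split}
&\partial_t\vu+{\bf H}J\,\Div\big(\TT-\nu\cA(\DD\vv)\big)=0,\\
&\partial_t\ZZ+J\big[\Div\big(\vv\otimes\YY-\nabla\QQ-\nu\cA(\nabla\YY)\big)+\partial\cF(\QQ)\big]=0,\\
&\partial_t\QQ+\vv\cdot\nabla\QQ+\nu\cL\QQ=\YY,
\end{split}
\end{equation}
where
\[
\vv=J\vu,\qquad\YY=J\ZZ,\qquad\TT=\vv\otimes\vv+\nabla\QQ\odot\nabla\QQ .
\]
In the rest of this section, $c$ and $C$ depend only on $U_0$, $\cF$ and $T$. Constants $C_\tau$ may also depend on $\tau$ and $\nu$, but \emph{never on $\ell$}.

\subsection{A priori bounds}

\subsubsection{Energy estimates and solvability}

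Test the equations \eqref{reg} by $\vu$, $\ZZ$ and $-\Delta\QQ+\partial\cF(\QQ)$ respectively. Since $J$ is symmetric and
\begin{equation}\label{ibp}
\int(\vv\cdot\nabla\QQ):\Delta\QQ=-\int(\nabla\QQ\odot\nabla\QQ):\nabla\vv,
\end{equation}
all terms without the factor $\nu$ cancel. By Jensen's inequality, $s\mapsto\int\cG(e^{-s\cL}\QQ)$ is maximal at $s=0$, whence $\int\partial\cG(\QQ):\cL\QQ\ge0$. Using \eqref{Aprop}, we obtain for $\widehat E=E[\vu,\ZZ,\QQ]$
\begin{equation}\label{en0}
\ddt\widehat E+\nu D\le\nu\big(7+2\Lambda\|\cL^{1/2}\QQ\|_2^2\big),\qquad
D:=1+\|\DD\vv\|_\infty+\|\nabla\YY\|_\infty+\|\cL^{3/2}\QQ\|_2^2 .
\end{equation}
Also $\ddt\|\QQ\|_2^2\le2\|\QQ\|_2\|\ZZ\|_2$. By \eqref{coer}, Gronwall's lemma and (H2),
\begin{equation}\label{en1}
\|[\vu,\ZZ,\QQ]\|+\|\cG(\QQ)\|_1+\|\partial\cF(\QQ)\|_1\le C .
\end{equation}

To construct a solution, start at a time $t_0>0$ from $[\vv_0,\PP_0,e^{-t_0\cL}\QQ_0]$. By Jensen's inequality, this state has energy at most $E[U_0]+o(1)$ as $t_0\to0$. Given $\vu,\ZZ\in C([t_0,T];L^2)$, the fields $\vv$, $\YY$ are smooth in $x$. The third equation in \eqref{reg} is then linear. Its solution is smooth in $x$, depends in a locally Lipschitz way on $\vu,\ZZ$ in every Sobolev norm, and obeys the usual estimate
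\begin{equation}\label{Hs}
\ddt\|\QQ\|_{W^{s,2}}^2+\nu\|\QQ\|^2_{W^{s+1/2,2}}\le K_s\big(1+\|\QQ\|_{W^{s,2}}^2\big),\qquad s\ge0,
\end{equation}
where $K_s$ depends on finitely many $C^k$ norms of $\vv$ and $\YY$. For bounded $\vu,\ZZ$, the arguments of $\cA$ stay in a compact subset of $C(\tor)$, on which $\cA$ is Lipschitz. The contraction principle gives a local solution, and \eqref{en1}, \eqref{Hs} extend it to $[t_0,T]$.

Now let $t_0\to0$ with $\nu,\ell$ fixed. By \eqref{en1}, the time derivatives are bounded in $W^{-3,2}$, and $\vv,\YY$ are bounded in each $C^k$ on compact subsets of $(0,T]$. So is $\QQ$: starting from $s=1$, estimate \eqref{Hs} gains half a derivative after an arbitrarily short time, and this can be repeated. A subsequence converges to a solution of \eqref{reg} on $(0,T]$ which attains $U_0$ weakly. The equations give $\vu,\ZZ\in C^1((0,T];L^2)$, hence $\vv,\YY\in C^1((0,T];C^\infty)$ and $\QQ\in C^2((0,T];C^\infty)$. This solution satisfies \eqref{en0}, \eqref{en1} and, by lower semicontinuity and the monotonicity of $\nu$,
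\begin{equation}\label{en2}
\widehat E(t)+\int_0^t\nu D\,{\rm d}s\le E[U_0]+C\nu(t).
\end{equation}
In particular, $\int_\tau^TD\,{\rm d}s\le C_\tau$ for every $\tau>0$.

\subsubsection{A Lipschitz bound for $\QQ$}

We argue as in C\'ordoba--C\'ordoba \cite{CC}. The function $M(t)=\|\nabla\QQ(t)\|_\infty$ is locally Lipschitz. Let $\bar x$ be a point where the maximum is attained, and let $n=\nabla\QQ(\bar x)/M$. For $r\le1$, \eqref{kernel} and \eqref{en1} give
\[
n:\cL\nabla\QQ(\bar x)\ge\frac c{r^4}\int_{|y|<r}\big(M-|\nabla\QQ(\bar x+y)|\big)\,{\rm d}y\ge\frac{cM}r-\frac C{r^{5/2}} .
\]
If $M\ge M_0:=1+2C/c$, the choice $r=(M_0/M)^{2/3}$ bounds this from below by a positive multiple of $M^{5/3}$. Differentiate the third equation in \eqref{reg} and multiply by $n$ at $\bar x$. Only the symmetric part of $\nabla\vv$ contributes, so
\[
M'\le DM-c\nu M^{5/3}\qquad\text{a.e.\ on }\{M\ge M_0\}.
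\]
For $t\ge\tau$, the function $N=M\exp(-\int_\tau^tD\,{\rm d}s)$ therefore satisfies $N'\le-c\nu(\tau)N^{5/3}$ wherever $N>M_0$. Hence $N(t)\le M_0+C(\nu(\tau)(t-\tau))^{-3/2}$. Together with \eqref{en1} and the equation, this yields
\begin{equation}\label{lip}
\|\QQ(t)\|_{W^{1,\infty}}+\|\partial_t\QQ(t)\|_2\le C_\tau\qquad\text{for }t\ge2\tau .
\end{equation}

\subsubsection{Compactness at every positive time}

\begin{Lemma}\label{Lk}
Fix $\nu$ and $\tau>0$. The values $(\vv,\YY,\nabla\QQ)(t)$, for all $t\in[3\tau,T]$ and all choices of $\ell$, form a precompact subset of $L^2$.
\end{Lemma}

\begin{proof}
Let $X=(\vu,\ZZ,\nabla\QQ)$ and $t-\tau\le s<t$. By \eqref{en0} and \eqref{lip}, $\|X(t)\|_2^2\le\|X(s)\|_2^2+C_\tau(t-s)$. Thus
\[
\|X(t)-X(s)\|_2^2\le C_\tau(t-s)-2\int X(s)\cdot\big(X(t)-X(s)\big).
\]
For $\sigma\ge s$ we have $J(\sigma)\vu(s)=e^{-(\ell(\sigma)-\ell(s))\cL}\vv(s)$, so $\|\DD J(\sigma)\vu(s)\|_\infty\le D(s)$. Likewise $\|J(\sigma)\ZZ(s)\|_{W^{1,\infty}}\le CD(s)$. Test the first two equations in \eqref{reg} on $(s,t)$ by the fixed functions $\vu(s)$ and $\ZZ(s)$. The fluxes and $\partial\cF(\QQ)$ are bounded in $L^1$, and the first flux is symmetric. Hence the components $\vu$, $\ZZ$ contribute at most $Cy$, where $y=(t-s)D(s)$. By interpolation and \eqref{lip}, the last component contributes at most
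\[
2\|\cL^{3/2}\QQ(s)\|_2\,\|\cL^{1/2}(\QQ(t)-\QQ(s))\|_2\le C\sqrt{D(s)}\,\|\QQ(t)-\QQ(s)\|_2^{1/2}\le C_\tau\sqrt y .
\]
Consequently $\|X(t)-X(s)\|_2^2\le C_\tau(y+\sqrt y)$.

Let $j\ge1$. The measure ${\rm d}s/(t-s)$ gives mass $j$ to the interval $[t-\tau,t-\tau e^{-j}]$, while $\int_\tau^T D\,{\rm d}s\le C_\tau$. At some point $s$ of this interval we thus have $y\le C_\tau/j$, and then $D(s)\le C_\tau e^j$. So $(\vv,\YY,\nabla\QQ)(t)$ lies within $L^2$ distance $C_\tau j^{-1/4}$ of $(J(t)\vu(s),J(t)\ZZ(s),\nabla\QQ(s))$. By Korn's inequality, the latter is bounded in $W^{1/2,2}$ by $C_\tau e^j$. Since $j$ is arbitrary, the set is totally bounded.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}

Set
\[
\PP=\YY-\nu\cL\QQ,\qquad V=[\vv,\PP,\QQ].
\]
Then \eqref{i3} holds exactly, and $V(t)\rightharpoonup U_0$ as $t\to0$. Using $\partial_tJ=-\ell'\cL J$ and $\partial_t\QQ=\PP-\vv\cdot\nabla\QQ$, we find that \eqref{app} holds with
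\begin{align*}
\sR&=(J^2-1)\TT-\nu J^2\cA(\DD\vv)-2\ell'\cL^{-1}\DD\vv,\\
\sS&=(J^2-1)\big(\vv\otimes\YY-\nabla\QQ+\nabla\Delta^{-1}\partial\cF(\QQ)\big)-\nu J^2\cA(\nabla\YY)+\ell'\mathcal R\YY\\
&\qquad+\nu\,\vv\otimes\cL\QQ+\mathcal R\big(\nu'\QQ+\nu\PP-\nu\,\vv\cdot\nabla\QQ\big).
\end{align*}
By \eqref{en1}, \eqref{Aprop} and \eqref{clms}, the terms without the factor $J^2-1$ are bounded in $L^1$ by $C(\nu+\nu'+\ell')$.

Fix $\nu$. By Lemma \ref{Lk} and \eqref{lip}, for $t\in[T/(j+1),T/j]$ the operator $J^2-1$ acts on elements of a compact subset of $L^1$ which does not depend on $\ell$. Hence there are numbers $\ell_j>0$ such that the remaining two terms have $L^1$ norm at most $\nu(t)$ on this interval, provided $\ell\le\ell_j$ there. We meet all these conditions by taking for $\ell$ the primitive of a sufficiently small positive continuous function $\ell'\le\nu$. Since $J$ is a contraction on $L^2$, we also have $E[V]\le\widehat E+C\nu$. Therefore
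\begin{equation}\label{fin}
\varrho\le C(\nu+\nu'),\qquad E[V(t)]+\int_0^t\nu D\,{\rm d}s\le E[U_0]+C\nu(t).
\end{equation}
Now take $\nu(t)=\kappa\int_0^t\min_{[s,T]}\omega\,{\rm d}s$. Then $\nu+\nu'\le\kappa(1+T)\omega$, and \eqref{TA1} follows for small $\kappa>0$.

For the last assertion, let $V_n$ be obtained in this way with $\nu/n$ in place of $\nu$. Each $V_n$ satisfies \eqref{TA1}. Suppose that $E[V_n(t)]\ge E[U_0]$ for all $n$ and $t$. By \eqref{fin},
\[
\varrho_n\to0,\quad E[V_n]\to E[U_0]\quad\text{uniformly},\qquad\int_0^T\nu D_n\,{\rm d}s\le C .
\]
Let $W$ be a limit as in Lemma \ref{Lc}(c). By Fatou's lemma, for a.a.\ $t$ there is a further subsequence along which $D_n(t)$ is bounded. Along it, $(\vv_n,\YY_n,\nabla\QQ_n)(t)$ is bounded in $W^{1/2,2}$, so $V_n(t)\to W(t)$ in $H$. Moreover, $\cG(\QQ_n(t))$ is bounded in $L^2$, by the third fact recalled at the beginning of this section. It follows that $E[W(t)]=\lim E[V_n(t)]=E[U_0]$. By Lemma \ref{Lc}(c), $W$ is a conservative solution on $[0,T]$. If no such solution exists, then some $V_n$ must have the required property. \qed

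\section{Weak solutions}\label{W}

We now cancel the errors $\sR$, $\sS$, at a cost in energy proportional to $\varrho$.

\subsection{Fast plane waves}

\begin{Lemma}\label{Lw}
Let $V$ be an approximate solution on $(0,T]$, let $0<\tau<T$ and $\delta>0$, and let $\xi\ne0$ be an integer vector. Let $a$ (scalar) and $\BB$ ($\cS$-valued) be of class $C_c^\infty((\tau,T)\times\tor)$, and put $h(t)=\frac12\int(a^2|\xi|^2+|\BB|^2)$. There is an approximate solution $(V^+,\sR^+,\sS^+)$, equal to $(V,\sR,\sS)$ on $(0,\tau]$, such that at all times
\begin{gather*}
\|\sR^+-\sR+a^2\xi\otimes\xi\|_1+\|\sS^+-\sS+a\,\xi\otimes\BB\|_1\le\delta,\\
|E[V^+]-E[V]-h|\le\delta,\qquad\|V^+-V\|\le\sqrt{2h}+\delta,
\end{gather*}
and
\begin{equation}\label{weak}
\|\vv^+-\vv\|_1+\|\PP^+-\PP\|_1+\|\QQ^+-\QQ\|_\infty\le\delta .
\end{equation}
\end{Lemma}

\begin{proof}
Fix an integer vector $k\ne0$ orthogonal to $\xi$. For $\mu\ge1$, choose a smooth $2\pi$-periodic function $\phi$ such that $\phi$ has mean $0$, $\phi^2$ has mean $1$, and $|\phi|$ has mean at most $\mu^{-2}$. Let $\Phi$ be a periodic primitive of $\phi$. Both are evaluated at
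\[
\theta=\lambda(k\cdot x+\mu t),
\]
where $\lambda$ is a large integer. In this proof $C$ is independent of $\mu$ and $\lambda$. The symbols $o(1)$ and $O(\lambda^{-1})$ refer to $\lambda\to\infty$ with $\mu$ fixed, uniformly in $t$.

\emph{The perturbation.} With $\CC=\BB-a\,\xi\cdot\nabla\QQ$, define
\[
\vw=a\phi\,\xi+\frac{\Phi}{\lambda|k|^2}\big((k\cdot\nabla a)\xi-(\xi\cdot\nabla a)k\big),\qquad
q=\frac{\Phi}{\lambda\mu}\,\CC,\qquad
p=\partial_tq+(\vv+\vw)\cdot\nabla q+\vw\cdot\nabla\QQ .
\]
The field $\vw$ is the divergence of the antisymmetric matrix $\lambda^{-1}|k|^{-2}a\Phi\,(\xi\otimes k-k\otimes\xi)$, so it is solenoidal with mean zero. By the definition of $p$, the triple $[\vv+\vw,\PP+p,\QQ+q]$ satisfies \eqref{i3}. Because $\xi\cdot k=0$,
\[
p=\phi\,\BB_\mu+\lambda^{-1}p_1(t,x,\theta)+\lambda^{-2}p_2(t,x,\theta),\qquad\BB_\mu=\BB+\mu^{-1}(\vv\cdot k)\,\CC,
\]
where $p_1,p_2$ are $C^1$, periodic in $\theta$, and independent of $\lambda$. In particular
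\begin{equation}\label{small}
\|\vw\|_1+\|p\|_1+\|\nabla q\|_2\le C\mu^{-1}+o(1),\qquad\|q\|_\infty=o(1).
\end{equation}

If $f(t,x,\theta)$ is continuous and periodic in $\theta$, then, after substitution of the phase, it converges to its $\theta$-mean weakly in $L^2(\tor)$, uniformly for $t\in[\tau,T]$. The convergence thus holds in $C([\tau,T];W^{-1,2})$. As a first consequence,
\begin{equation}\label{size}
\big|\,\|\vw\|_2^2+\|p\|_2^2-2h\,\big|\le C\mu^{-1}+o(1).
\end{equation}

\emph{The new errors.} Set
\begin{align*}
N_1&=\partial_t\vw-\Div\Big(\frac{\mu a\phi}{|k|^2}(\xi\otimes k+k\otimes\xi)\Big)+\Div\big(a^2(\phi^2-1)\,\xi\otimes\xi\big),\\
N_2&=\partial_tp-\Div\Big(\frac{\mu\phi}{|k|^2}\,k\otimes\BB_\mu\Big)+\Div\big(a(\phi^2-1)\,\xi\otimes\BB\big).
\end{align*}
The terms of order $\lambda$ cancel. The terms of order one are $\mu\,\partial_\theta p_1$ and multiples of $\phi$ and $\phi^2-1$, all of which have zero $\theta$-mean. Therefore $N_1,N_2\to0$ in $C([\tau,T];W^{-1,2})$. Also $\int N_1=0$.

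The mean of the residual in \eqref{i4} is not a divergence. To remove it, let $b(t)\in\cS$ solve
\[
b''+\int N_3=0,\qquad N_3:=N_2+\partial\cF(\QQ+q+b)-\partial\cF(\QQ),\qquad b=0\ \text{ on }(0,\tau].
\]
Here $\QQ$ is bounded on $[\tau,T]\times\tor$ and $\partial\cF$ is locally Lipschitz. For large $\lambda$ the solution exists up to time $T$, is of class $C^2$, and $|b|+|b'|=o(1)$. Thus $N_3\to0$ in $C([\tau,T];W^{-1,2})$ as well.

Put $V^+=[\vv+\vw,\ \PP+p+b',\ \QQ+q+b]$. It satisfies \eqref{i1} and \eqref{i3}. Since $\Div(\vv^+\otimes b')=0$, it satisfies \eqref{app}, for a new pressure, with
\[
\sR^+=\sR-a^2\xi\otimes\xi-\sR_*-2\DD\Delta^{-1}N_1,\qquad
\sS^+=\sS-a\,\xi\otimes\BB-\sS_*-\nabla\Delta^{-1}N_3,
\]
where
\begin{align*}
\sR_*&=\frac{\mu a\phi}{|k|^2}(\xi\otimes k+k\otimes\xi)+\vv\otimes\vw+\vw\otimes\vv+\big(\vw\otimes\vw-a^2\phi^2\xi\otimes\xi\big)\\
&\qquad+\nabla\QQ^+\odot\nabla\QQ^+-\nabla\QQ\odot\nabla\QQ,\\
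\sS_*&=\frac{\mu\phi}{|k|^2}\,k\otimes\BB_\mu+\vv\otimes p+\vw\otimes\PP+\big(\vw\otimes p-a\phi^2\xi\otimes\BB\big)-\nabla q .
\end{align*}
We have $\mu\|\phi(\theta)\|_1\le\mu^{-1}$, $|\BB_\mu-\BB|\le C\mu^{-1}$, $\vw=a\phi\xi+O(\lambda^{-1})$ and $p=\phi\BB_\mu+O(\lambda^{-1})$. With \eqref{small}, these give $\|\sR_*\|_1+\|\sS_*\|_1\le C\mu^{-1}+o(1)$.

By \eqref{small}, the cross terms and the change of potential in $E[V^+]-E[V]$ obey the same bound, while the quadratic terms are given by \eqref{size}. All assertions follow on choosing first $\mu$ and then $\lambda$ large.
\end{proof}

\subsection{Reduction of the errors}

Let $e$ be bounded and continuous on $(0,T]$. We call an approximate solution \emph{strict} if
\[
8\varrho(t)<g(t):=e(t)-E[V(t)]\qquad\text{for all }t\in(0,T].
\]

\begin{Lemma}\label{Ls}
Let $V$ be strict, let $K\subset(0,T)$ be compact, and let $\delta>0$. There is a strict $V^+$, equal to $V$ near $t=0$, which satisfies \eqref{weak} and
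\[
g^+\le\delta\ \text{ on }K,\qquad\|V^+-V\|\le5\sqrt g+\delta\ \text{ on }(0,T],\qquad E[V^+(T)]\le E[V(T)]+\delta .
\]
\end{Lemma}

\begin{proof}
Take $\tau>0$ and $\chi\in C_c^\infty(\tau,T)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Choose a smooth $\gamma(t)$ with $\max\{8\varrho,g-\delta/2\}<\gamma<g$ on $[\tau,T]$. For small $\eta>0$, let $\bar\sR=\bar\sR^t$ and $\bar\sS$ be smooth and $\eta$-close to $\sR$, $\sS$ in $C([\tau,T];L^1)$. Then $r=(|\bar\sR|^2+|\bar\sS|^2+\eta^2)^{1/2}$ satisfies $8\int r<\gamma$. Consider the nine triples $(\xi,a,\BB)$ given by
\[
\Big({\bf e}_i\pm{\bf e}_j,\ \chi\sqrt{\tfrac12(r\pm\bar\sR_{ij})},\ 0\Big),\ \ i<j,\qquad\quad
\Big({\bf e}_i,\ \chi\sqrt{2r+\bar\sR_{ii}},\ \frac{\chi\,\bar\sS_i}{\sqrt{2r+\bar\sR_{ii}}}\Big).
\]
They are smooth, and
\[
\sum a^2\xi\otimes\xi=\chi^2(\bar\sR+4r\mathbb I),\qquad\sum a\,\xi\otimes\BB=\chi^2\bar\sS,\qquad\sum h=\chi^2h_0,
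\]
where
\[
h_0=\frac12\int\Big({\rm tr}\,\bar\sR+12r+\sum_i\frac{|\bar\sS_i|^2}{2r+\bar\sR_{ii}}\Big)\le8\int r<\gamma .
\]
Add a tenth triple with $a=0$ and $\BB=\chi\sqrt{2(\gamma-h_0)}\,\BB_0$, where $\BB_0\in\cS$ is a fixed matrix of norm one. Now $\sum h=\chi^2\gamma$.

Apply Lemma \ref{Lw} ten times in succession with tolerance $\eta$, and absorb $4\chi^2r\mathbb I$ into the pressure. Nothing changes on $(0,\tau]$. On $[\tau,T]$,
\[
\varrho^+\le(1-\chi^2)\varrho+O(\eta),\qquad g^+=g-\chi^2\gamma+O(\eta),\qquad\|V^+-V\|\le\sqrt{20\gamma}+O(\eta).
\]
Hence $g^+-8\varrho^+\ge(1-\chi^2)(g-8\varrho)+\chi^2(g-\gamma)-O(\eta)$. The sum of the first two terms has a positive minimum on $[\tau,T]$ which is independent of $\eta$. It remains to take $\eta$ small.
\end{proof}

\subsection{Passage to the limit}

\begin{Proposition}\label{Pw}
Let $V$ be strict, with datum $U_0$, and let $\delta>0$. There is a weak solution $U$ on $[0,T]$ with $U(0)=U_0$ such that
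\[
U\in C((0,T);H),\qquad E[U]=e\ \text{ on }(0,T),\qquad E[U(T)]\le E[V(T)]+\delta .
\]
\end{Proposition}

\begin{proof}
Let compact intervals $K_j$ increase to $(0,T)$. Set $V_0=V$, and obtain $V_j$ from $V_{j-1}$ by Lemma \ref{Ls} with $K_j$ and $\delta_j=4^{-j}\delta$. On $K_j$ we have $8\varrho_j<g_j\le\delta_j$ and $\|V_{j+1}-V_j\|\le5\sqrt{\delta_j}+\delta_{j+1}$. So $V_j$ converges in $H$ to some $U$, locally uniformly in $(0,T)$. By \eqref{weak}, $\QQ_j$ converges uniformly, and hence so do $\cF(\QQ_j)$ and $\partial\cF(\QQ_j)$ on each $K_i\times\tor$. Thus $U$ solves \eqref{i1}--\eqref{i4}, and $E[U]=e$ on $(0,T)$.

By \eqref{coer}, the $V_j$ are bounded in $H$ uniformly on $(0,T]$. The differences $V_j-V$ vanish near $t=0$, and they converge in $C([0,T];L^1)$ by \eqref{weak}. Therefore $U\in C_{\rm weak}([0,T];H)$, $U(0)=U_0$ and $V_j(T)\rightharpoonup U(T)$. The bound at time $T$ follows by lower semicontinuity.
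\end{proof}

Theorem \ref{TA} with $\omega=e-E[U_0]$ supplies a strict approximate solution. Using Lemma \ref{Lc}(a) at $t=0$, we arrive at the following statement.

\Gbox{\begin{Theorem}\label{TW}
Let $U_0\in H$ have finite energy. Let $e$ be bounded and continuous on $(0,T]$, with $e>E[U_0]$. Then there is a weak solution on $[0,T]$ with datum $U_0$ such that
\[
U\in C((0,T);H),\qquad E[U(t)]=e(t)\ \text{ for all }t\in(0,T),\qquad E[U(T)]<e(T).
\]
If $e(0+)=E[U_0]$, then $U\in C([0,T);H)$.
\end{Theorem}}

\begin{Corollary}\label{Cg}
If $E[U_0]<\bar E$, then $U_0$ admits infinitely many weak solutions on $[0,\infty)$ with $E[U(t)]\le\bar E$ for all $t$, and with equality outside a discrete set of times.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{TW} with $e=\bar E$ on $[0,T]$, $[T,2T]$, and so on. The energy is below $\bar E$ exactly at the multiples of $T$, so different values of $T$ give different solutions.
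\end{proof}

\section{Relative energy and weak--strong uniqueness}\label{L}

The solutions of Theorem \ref{TW} gain energy at once, even when the datum is smooth. We now construct solutions which use extra energy only after a conservative solution has ceased to be continuable, and only briefly.

\subsection{Relative energy}

A \emph{strong solution} on $[0,\tau]$ is a weak solution $\tU=[\tv,\tP,\tQ]$ for which $\tv$, $\tP$, $\tQ$ and $\nabla\tQ$ are Lipschitz on $[0,\tau]\times\tor$. The local solutions constructed in \cite{FRSZ} are of this kind. We use the functional of \cite{FRSZ}, with $\frac12\|\QQ-\tQ\|_2^2$ added:
\[
\cE(U|\tU)=\frac12\|U-\tU\|^2+\int\cG(\QQ|\tQ),\qquad\cG(\QQ|\tQ)=\cG(\QQ)-\cG(\tQ)-\partial\cG(\tQ):(\QQ-\tQ)\ge0 .
\]
For fixed $\tU$, the difference $\cE(U|\tU)-E[U]$ is a continuous affine function of $U$ plus a multiple of $\|\QQ\|_2^2$. It is therefore sequentially weakly continuous on $H$.

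\subsection{Relative energy inequality}

The next lemma adapts the computation of \cite{FRSZ} to hypothesis (H2) and to solutions whose energy may increase.

\begin{Lemma}\label{Lr}
Let $U$ be a weak solution and $\tU$ a strong solution on $[0,\tau]$. Let $L$ be an upper bound for $\tau$, $\|\QQ(0)\|_2$, $E[U]$ and the $W^{1,\infty}$ norms of $\tv,\tP,\tQ,\nabla\tQ$. Then, with $K=K(L,\cF)$,
\[
\cE(U|\tU)(t)\le K\Big(\cE(U|\tU)(0)+\sup_{0\le s\le t}\big(E[U(s)]-E[U(0)]\big)\Big),\qquad0\le t\le\tau .
\]
\end{Lemma}

\begin{proof}
Constants depend on $L$ and $\cF$ only. By Lemma \ref{Lc}(b), $\|U\|\le C$. Write $[\vw,p,q]=U-\tU$ and
\[
X=\int\big(\vv\cdot\tv+\PP:\tP+\nabla\QQ:\nabla\tQ\big).
\]
Since the fluxes and $\partial_t\QQ$ belong to $L^\infty(0,\tau;L^1)$, mollification of $\tU$ and dominated convergence justify testing \eqref{i2}, \eqref{i4}, \eqref{i3} by $\tv$, $\tP$, $-\Delta\tQ$. Inserting the equations for $\tU$, we get
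\begin{align*}
X'=\int\Big[&\vw\otimes\vw:\nabla\tv+(\vw\cdot\nabla\tP):p+(\vv\cdot\nabla q):\Delta\tQ+(\nabla\QQ\odot\nabla\QQ):\nabla\tv\\
&-\nabla\QQ:\nabla(\tv\cdot\nabla\tQ)-\partial\cF(\QQ):\tP-\partial\cF(\tQ):\PP\Big].
\end{align*}
Integration by parts gives
\[
\int\nabla\QQ:\nabla(\tv\cdot\nabla\tQ)=\int(\tv\cdot\nabla\QQ):\Delta\tQ+\int\big(\nabla\QQ\odot\nabla\tQ+\nabla\tQ\odot\nabla\QQ\big):\nabla\tv .
\]
Together with \eqref{ibp} for $\tU$, this yields
\begin{equation}\label{cross}
X'=\mathcal B-\int\big(\partial\cF(\QQ):\tP+\partial\cF(\tQ):\PP\big),
\end{equation}
where
\[
\mathcal B=\int\Big[(\vw\otimes\vw+\nabla q\odot\nabla q):\nabla\tv+(\vw\cdot\nabla\tP):p+(\vw\cdot\nabla q):\Delta\tQ\Big],\qquad|\mathcal B|\le C\cE .
\]

Split $\cF=\cF_1+\cF_2$, with $\cF_1\in C_c^2(\cS)$ and $\cF_2=0$ on $\{|\QQ|\le L+1\}$. Then $|\cG(\QQ|\tQ)-\cF_2(\QQ)|\le C|q|^2$. Hence, for a suitable constant $C_1$,
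\[
\mathcal N=\int\Big[\frac12\big(|\vw|^2+|p|^2+|\nabla q|^2\big)+\cF_2(\QQ)+C_1|q|^2\Big]\quad\text{satisfies}\quad\cE\le\mathcal N\le C\cE .
\]
Let $\tilde X$ denote $X$ with $U$ replaced by $\tU$. Then $\mathcal N-E[U]=\frac12\tilde X-X-\int\cF_1(\QQ)+C_1\|q\|_2^2$. We have $\partial_tq+\vv\cdot\nabla q=p-\vw\cdot\nabla\tQ$, so \eqref{cross} and \eqref{chain} give
\[
\ddt\big(\mathcal N-E[U]\big)=-\mathcal B+\int\Big[\partial\cF_2(\QQ):\tP-\big(\partial\cF_1(\QQ)-\partial\cF_1(\tQ)\big):p+2C_1\,q:(p-\vw\cdot\nabla\tQ)\Big].
\]
Where $\partial\cF_2(\QQ)\ne0$ we have $|q|\ge1$. So (H2) implies $|\partial\cF_2(\QQ)|\le C(|q|^6+\cG(\QQ|\tQ))$, and $\|q\|_6^6\le C\|q\|^2_{W^{1,2}}$ because $\|U\|\le C$. As $\partial\cF_1$ is globally Lipschitz, the right-hand side is at most $C\mathcal N$. Gronwall's lemma concludes the proof.
\end{proof}

In particular, the threshold $E[U_0]$ in Theorem \ref{TW} cannot be lowered. If a strong solution with datum $U_0$ exists, it is the only weak solution with this datum whose energy stays at or below $E[U_0]$.

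\subsection{Weak solutions with the weak--strong uniqueness property}

Fix $U_0\in H$ with $E_0=E[U_0]<\infty$, a number $\varepsilon\in(0,1]$, and a continuous function $\omega:(0,1]\to(0,1]$.

\subsubsection{Step 1 -- a maximal conservative solution}

Order by extension the conservative solutions with datum $U_0$, defined on $[0,\infty)$ or on $[0,T]$, where $T=0$ is allowed. Their energy never exceeds $E_0$, by lower semicontinuity. If the union of a chain is defined on a bounded interval $[0,T)$, it extends weakly continuously to $T$ by Lemma \ref{Lc}(b). Zorn's lemma provides a maximal element $U_*$, with final time $T_*\in[0,\infty]$.

If $T_*=\infty$, we take $U=U_*$. Assume in Steps 2 and 3 that $T_*<\infty$. Then $E[U_*(T_*)]=E_0$, since otherwise Corollary \ref{Cg} would extend $U_*$. By maximality, \emph{the state $U_*(T_*)$ admits no conservative solution on any interval of positive length.}

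\subsubsection{Step 2 -- a lower bound for the distance to strong solutions}

By Theorem \ref{TW}, we can extend $U_*$ to a weak solution $U_n$ on $[0,T_*+1]$ whose energy equals $E_0+1/n$ on $(T_*,T_*+1]$. Let $W$ be a limit as in Lemma \ref{Lc}(c), and put
\[
m(t)=\sup_{0<s\le t}\big(E_0-E[W(T_*+s)]\big),\qquad0<t\le1 .
\]
The function $m$ is non-decreasing. It is also positive: if $m(t)=0$, then $W$ would be a conservative extension of $U_*$ to $[0,T_*+t]$.

The relative energy bounds this loss, as it does for the Euler equations (cf.\ \cite{A}). Let $\tU$ be any strong solution on $[0,\tau]$, and let $K$ be the constant of Lemma \ref{Lr} for weak solutions with datum $U_0$ and energy at most $E_0+1$. For $T_*<s\le\min\{\tau,T_*+1\}$, the weak continuity of $\cE-E$ gives
\[
\cE(W|\tU)(s)+E_0-E[W(s)]=\lim_{n\to\infty}\cE(U_n|\tU)(s)\le K\,\cE(U_0|\tU(0)).
\]
Consequently
\begin{equation}\label{mb}
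m(t)\le K\,\cE(U_0|\tU(0))\qquad\text{whenever }0<t\le\min\{1,\tau-T_*\}.
\end{equation}

\subsubsection{Step 3 -- passing the time $T_*$}

The function
\[
\omega_1(t)=\min\Big\{\omega(t),\ \int_0^tm(s)\,{\rm d}s\Big\}
\]
is continuous and positive on $(0,1]$, and $\omega_1\le m$. Apply Theorem \ref{TA} on $(0,\varepsilon]$ with the datum $U_*(T_*)$ and the function $\omega_1$. By Step 1, we obtain an approximate solution $V$ which is strict for $e=E_0+\omega_1$, and a time $t_1\in(0,\varepsilon]$ with $E[V(t_1)]<E_0$.

Now use Proposition \ref{Pw} on $(0,t_1]$ with $\delta<E_0-E[V(t_1)]$. It extends $U_*$ to a weak solution $U$ on $[0,T_*+t_1]$ with
\[
E[U(T_*+t)]=E_0+\omega_1(t)\quad\text{for }0<t<t_1,\qquad E[U(T_*+t_1)]<E_0 .
\]
By Corollary \ref{Cg}, this solution has infinitely many continuations to $[0,\infty)$ whose energy from then on is at most $E_0$, with equality outside a discrete set of times.

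\subsubsection{Conclusion}

Let $\tU$ be a strong solution on $[0,\tau]$. If $\tau\le T_*$, the energy of $U$ does not exceed $E_0$ on $[0,\tau]$. Otherwise the excess is at most $m(\min\{1,\tau-T_*\})$, which is bounded by \eqref{mb}. In both cases Lemma \ref{Lr} gives $\cE(U|\tU)\le K(1+K)\,\cE(U_0|\tU(0))$ on $[0,\tau]$. This proves the main result.

\Gbox{\begin{Theorem}\label{TM}
Let $\cF\in C^2(\cS)$ satisfy {\rm(H1)}, {\rm(H2)}, and let $U_0\in H$ have finite energy. There is $T_*\in[0,\infty]$ with the following property. For every $\varepsilon\in(0,1]$ and every continuous $\omega:(0,1]\to(0,1]$, problem \eqref{i1}--\eqref{i4} has a weak solution $U$ on $[0,\infty)$ with $U(0)=U_0$ such that:

\smallskip
{\rm(a)} With $I=(T_*,T_*+\varepsilon)$, which is empty if $T_*=\infty$,
\[
E[U(t)]=E[U_0]\ \text{ for a.a. }t\notin I,\qquad
0\le E[U(t)]-E[U_0]\le\omega(t-T_*)\ \text{ for a.a. }t\in I .
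\]

{\rm(b)} For every strong solution $\tU$ on an interval $[0,\tau]$, with any datum,
\[
\cE(U|\tU)(t)\le C\,\cE(U_0|\tU(0)),\qquad0\le t\le\tau .
\]
The constant $C$ depends only on $\cF$ and on upper bounds for $\tau$, $\|\QQ_0\|_2$, $E[U_0]$ and the $W^{1,\infty}$ norms of $\tv,\tP,\tQ,\nabla\tQ$. In particular, if $\tU(0)=U_0$, then $U=\tU$ on $[0,\tau]$ and $T_*\ge\tau$.

\smallskip
If $T_*<\infty$, there are infinitely many such solutions.
\end{Theorem}}

\begin{Remark}\label{open}
The exact counterpart of the theorem of Demmel and Wiedemann \cite{DW} would say that one can always take $T_*=\infty$. We neither prove nor disprove this, and for rough data we do not exclude $T_*=0$. By Step 1, it would suffice to show that every finite energy datum has a conservative solution on some short interval.
\end{Remark}

One may instead keep the energy inequality at all times and allow defect measures on $I$ only. For a dense set of data, neither concession is needed.

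\begin{Corollary}\label{CD}
{\rm(a)} Assume {\rm(H1)} and \eqref{old}. For every $U_0\in H$ and $\varepsilon\in(0,1]$ there is a global dissipative solution in the sense of \cite{FRSZ} whose defects $\mathbb R^1$, $\mathbb R^2$ and $\mathcal D$ vanish for a.a.\ $t\notin(T_*,T_*+\varepsilon)$.

{\rm(b)} Under {\rm(H1)}, {\rm(H2)}, every finite energy datum is a limit in $H$ of data which admit infinitely many global conservative solutions.
\end{Corollary}

\begin{proof}
(a) We may assume $T_*<\infty$. Let $U_n$ and $W=[\vv,\PP,\QQ]$ be as in Step 2. By \eqref{old}, $\cF(\QQ_n)$ and $\partial\cF(\QQ_n)$ converge in $L^1$ at each time. Hence $\frac12\|U_n(t)-W(t)\|^2\to\mathcal D(t):=E_0-E[W(t)]$ for $t>T_*$. As in \cite[Section 3]{FRSZ}, $W$ satisfies \eqref{i1}, \eqref{i3}, and it satisfies \eqref{i2}, \eqref{i4} with additional fluxes $\mathbb R^1$, $\mathbb R^2$. These are weak-$*$ limits of
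\[
(\vv_n-\vv)\otimes(\vv_n-\vv)+\nabla(\QQ_n-\QQ)\odot\nabla(\QQ_n-\QQ)\qquad\text{and}\qquad(\vv_n-\vv)\otimes(\PP_n-\PP).
\]
They vanish before $T_*$, and their mass is at most $2\mathcal D(t)$ for a.a.\ $t$. By \eqref{chain}, the identity $E[W]+\mathcal D=E_0$ is the energy balance required in \cite{FRSZ}. So $W$ is a dissipative solution. Since $m>0$, we have $E[W(t_2)]<E_0$ at some $t_2\in(T_*,T_*+\varepsilon)$. Continue $W$ from $t_2$ by Corollary \ref{Cg} with $\bar E=E_0$.

(b) Let $U^n$ be given by Theorem \ref{TW} on $[0,1]$ with $e=E_0+1/n$, $n\ge2$. By Lemma \ref{Lc}(b), $U^n(1/n)\rightharpoonup U_0$, and the convergence is strong by Lemma \ref{Lc}(a). The solution $U^n$ is conservative on $[1/n,1]$, and $E[U^n(1)]<E_0+1/n$. Corollary \ref{Cg} gives infinitely many global conservative continuations.
\end{proof}

\end{document}
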